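\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notat}[theorem]{Notation}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\mathbf{PGL}}

\begin{document}

\title[Virtual canonical bundle via weights]
{The virtual canonical bundle for genus 0 maps via weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of de Jong and Starr's formula for the virtual
canonical bundle of a family of genus 0 maps.  The divisor class
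relations behind the formula are read off from the weights of $\Gm$
acting on a pair of lines.
\end{abstract}

\maketitle

\section{Statement of results}

\noindent
Fix a smooth variety $X$.  The base of any family of maps from
$r$-pointed, genus $0$ prestable curves to $X$ carries the complex
$E^\bullet$ of Behrend and Fantechi, \cite{BF}.  Its determinant, the
\emph{virtual canonical bundle}, is the true canonical bundle of the
Kontsevich stack wherever the obstructions vanish.  De Jong and Starr
expressed its class through the Chern classes of $X$ and boundary
divisors, \cite[Prop.~7.2]{dJS}.  This note gives a new proof of their
formula, Proposition~\ref{prop-vc}, in its original generality: the
field is arbitrary, the base is any Artin stack, and the target is any
smooth algebraic space.  With denominators cleared, the formula is
proved as an equality of line bundles, torsion included, cf.\
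Lemma~\ref{lem-integral}.

\medskip\noindent
There is one idea.  On the stack of genus $0$ curves with a line bundle
$L$, an invertible sheaf on which the scalar automorphisms of $L$ act
trivially is a sum of boundary divisors, because $\PGL_2$ has no
nontrivial character.  The general point of a boundary divisor is a
pair of lines, and rotating one line acts on the normal direction with
weight $-1$.  So each coefficient is minus a weight, cf.\
Section~\ref{sec-local}.  Writing $\lambda$ for the determinant of
cohomology, the obvious way to cancel the action of the scalars is to
form
\[
\chi(L^\vee)\,\lambda(L)+\chi(L)\,\lambda(L^\vee).
\]
On a pair of lines of degrees $a$ and $b$ this has weight $-ab$.  The
resulting relation handles both the target and the marked points, and
one more weight handles the deformations of the curve, cf.\
Section~\ref{sec-div}.

\medskip\noindent
For $X=\PP^n$ the formula is due to Pandharipande, \cite{QDiv,Pand97},
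who used test curves and the fact that numerical equivalence detects
rational divisor classes on that moduli space.  The general proof in
\cite{dJS} describes the relative Picard functor using Raynaud's work,
computes direct images on two explicit degenerations, passes from
degree $0$ to arbitrary degree by Riemann--Roch, and reaches the marked
points through a chain of further relations.  The degree $0$ relation
is also, rationally, a special case of the much deeper double
ramification relations of \cite{BHPSS}.  The present proof keeps from
\cite{dJS} the reduction to a universal family and the use of
determinants in place of cycle classes.  The other steps are replaced
by adding up the weights of monomials on $\PP^1$.

\medskip\noindent
Detecting classes by automorphism groups is an established technique.
The closest work is Fulghesu's, \cite{Ful}, which detects rational Chow
classes on the stack of rational curves with at most $3$ nodes by
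restricting them to the strata.  Lemma~\ref{lem-weight} is an integral,
codimension $1$ analogue for the Picard stack.  Weights on the locus of
smooth rational curves are used in \cite{BS} and \cite{FV}.  Weights of
determinants of cohomology at singular curves are familiar from
stability theory; see \cite{AFS} and, for rational tails, \cite{Ste}.
What is offered here is the observation that these weights suffice to
prove the whole formula.

\section{The universal Picard stack} \label{sec-pic}

\noindent
All stacks are over a field $k$, and Picard groups are written
additively.  A \emph{family} is a flat, proper, finitely presented
1-morphism $\pi:C\to M$ of Artin stacks, representable by algebraic
spaces, whose geometric fibers are connected nodal curves of arithmetic
genus $0$.  Relative degrees are locally constant on $M$ and are assumed
constant.  The sheaf $\Omega_\pi$ is the cotangent complex of $\pi$ and
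is perfect.  Hence $T_\pi=R\mathcal{H}om(\Omega_\pi,\OO_C)$ is perfect
and commutes with base change.  On the smooth locus of $\pi$ it is
$\omega_\pi^\vee$.  Three standard facts are used.

\begin{enumerate}
\item[(F1)]
For a perfect complex $F$ on $C$, the complex $R\pi_*F$ is perfect.  Its
rank $\chi(F)$ and its determinant $\lambda(F)\in\Pic(M)$ are additive
in exact sequences and compatible with every base change, \cite{KM}.  In
particular the fiber of $\lambda(F)$ at a point is canonically the
determinant of the cohomology of $F$ on the corresponding curve.  Since
$R\pi_*\OO_C=\OO_M$, one has $\lambda(\OO_C)=0$.

\item[(F2)]
The stack $\mf{M}_{0,0}$ of all genus $0$ prestable curves is smooth.
The singular curves form a reduced normal crossings divisor $\Delta$,
with one local branch for each node.  At a curve $C_0=C'\cup_pC''$ with
one node, the fiber of $\OO(\Delta)$ is canonically
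\[
H^0\bigl(C_0,\mathcal{E}xt^1(\Omega_{C_0},\OO_{C_0})\bigr)
=T_pC'\otimes T_pC''.
\]
This is the deformation theory of nodes, \cite[\S1]{DM},
\cite[Ch.~XI, \S3]{ACG}.

\item[(F3)]
Pairs $(C,L)$ of such a curve and a line bundle of total degree $d$ form
an Artin stack $\mf{P}_d$, \cite[Tag 0D04]{Stacks}.  It is smooth over
$\mf{M}_{0,0}$, since $H^2(C,\OO_C)=0$.  So $\mf{P}_d$ is smooth, and
the description of $\Delta$ in (F2) holds on $\mf{P}_d$ as well.
\end{enumerate}

\subsection{Notation for boundary divisor classes}

A node cuts a genus $0$ curve into two connected halves.  The unordered
pair $\{a,b\}$ of degrees of $L$ on the halves is constant along the
corresponding branch of $\Delta$.  Grouping the branches by this pair
gives a locally finite sum of reduced Cartier divisors on $\mf{P}_d$,
\[
\Delta={\sum}'\Delta_{a,b},
\]
where $\sum'$ runs over unordered pairs of integers with $a+b=d$.
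Curves with exactly one node are dense in $\Delta_{a,b}$.  Over an
algebraically closed field they are all isomorphic to the pair
$x_{a,b}=(C'\cup_pC'',L_0)$ consisting of two lines and a line bundle
with degree $a$ on $C'$ and degree $b$ on $C''$.  Thus $\Delta_{a,b}$ is
irreducible, and it is the only component of $\Delta$ through $x_{a,b}$.

\begin{notat} \label{notat-boundary}
A family $\pi:C\to M$ with a line bundle $L$ of degree $d$ determines a
1-morphism $M\to\mf{P}_d$.  For integers $m_{a,b}$, the pullback of the
invertible sheaf $\OO(\sum'm_{a,b}\Delta_{a,b})$ is again denoted
$\sum'm_{a,b}\Delta_{a,b}\in\Pic(M)$.  The class $\Delta$ does not
depend on $L$.

If the family has $r$ disjoint sections in its smooth locus, the
branches can be grouped instead by the partition $(A,B)$ of
$\{1,\dots,r\}$ that the node induces.  This gives divisors
$\Delta_{(A,B)}$ on the stack $\mf{M}_{0,r}$ of $r$-pointed prestable
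curves, and their pullbacks to $M$ have the same names.  These are the
boundary classes of \cite[\S3.1]{dJS}, where $\Delta_{a,b}$ is written
$\Delta_{\beta',\beta''}$.
\end{notat}

\section{Local computations} \label{sec-local}

\noindent
Choose a coordinate $z$ on $C'=\PP^1$ vanishing at $p$, and identify
$L_0|_{C'}$ with the sheaf of rational functions $\OO(a\cdot\infty)$.
Let $\Gm$ act on $C'$ and on this sheaf so that the function $z^j$ has
weight $j$.  The fiber at $p$ is spanned by $1$, so it has weight $0$.
The action therefore glues with the trivial action on
$(C'',L_0|_{C''})$ to give a homomorphism
$\Gm\to\operatorname{Aut}(x_{a,b})$.

\begin{defn}
For $N\in\Pic(\mf{P}_d)$, denote by $w_{a,b}(N)$ the weight of this
$\Gm$ on the fiber of $N$ at $x_{a,b}$.
\end{defn}

\noindent
The weight is additive in $N$.  Since $T_pC'$ is spanned by
$\partial_z$, (F2) gives $w_{a,b}(\Delta)=-1$.

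\begin{lem} \label{lem-weight}
Let $N\in\Pic(\mf{P}_d)$.  If the scalar automorphisms of $\OO(d)$ act
trivially on the fiber of $N$ at $(\PP^1,\OO(d))$, then
\[
N=-{\sum}'w_{a,b}(N)\,\Delta_{a,b}.
\]
\end{lem}

\begin{proof}
A smooth family with a line bundle of degree $d$ is \'etale locally the
constant family $(\PP^1,\OO(d))$.  So the complement of $\Delta$ is the
classifying stack of $G=\operatorname{Aut}(\PP^1,\OO(d))$, and the
restriction of $N$ to it is a character of $G$.  By hypothesis this
character factors through $G/\Gm=\PGL_2$, so it is trivial.  A
trivialization is a rational section of $N$ on the smooth stack
$\mf{P}_d$, and its divisor is supported on $\Delta$.  Hence
$N=\sum'm_{a,b}\Delta_{a,b}$ for some integers $m_{a,b}$.  On an open
neighborhood of $x_{a,b}$ this divisor equals $m_{a,b}\Delta$.  Taking
weights gives $w_{a,b}(N)=-m_{a,b}$.
\end{proof}

\begin{lem} \label{lem-comp}
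For the universal family $(\pi,L)$ over $\mf{P}_d$,
\[
w_{a,b}(\lambda(L))=\frac{a(a+1)}{2},\qquad
w_{a,b}(\lambda(L^\vee))=\frac{a(a-1)}{2},\qquad
w_{a,b}(\lambda(T_\pi))=2.
\]
\end{lem}

\begin{proof}
Use the equivariant exact sequence
\[
0\to\OO_{C'}(a\cdot\infty-p)\to L_0\to L_0|_{C''}\to0.
\]
The action on the last term is trivial.  For the first term, $H^0$ has
basis $\{z^j:0<j\leq a\}$ and $H^1$ has \v{C}ech basis
$\{z^j:a<j\leq0\}$.  So for every integer $a$,
\[
w_{a,b}(\lambda(L))=\sum_{0<j\leq a}j-\sum_{a<j\leq0}j=\frac{a(a+1)}{2}.
\]
Replacing $a$ by $-a$ gives the weight of $\lambda(L^\vee)$.

\medskip\noindent
On $C'\cup_pC''$ the complex $T_\pi$ has two cohomology sheaves.  In
degree $0$ it has the sheaf of vector fields,
$T_{C'}(-p)\oplus T_{C''}(-p)$.  This sheaf has no $H^1$, and its $H^0$
is spanned by $z\partial_z$, $z^2\partial_z$ and two invariant fields on
$C''$, of weights $0,1,0,0$.  In degree $1$ it has the skyscraper sheaf
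$T_pC'\otimes T_pC''$, of weight $-1$.  So the determinant of cohomology
has weight $1-(-1)=2$.
\end{proof}

\section{Some divisor class relations} \label{sec-div}

\noindent
In this section $\pi:C\to M$ is any family, and all relations hold in
$\Pic(M)$.

\begin{prop} \label{prop-rel}
\begin{enumerate}
\item[(i)]
For every line bundle $L$ on $C$ of relative degree $d$,
\[
(1-d)\,\lambda(L)+(1+d)\,\lambda(L^\vee)={\sum}'ab\,\Delta_{a,b}.
\]
\item[(ii)]
$\lambda(T_\pi)=-2\Delta$ and $\chi(T_\pi)=3$.
\end{enumerate}
\end{prop}

\begin{proof}
By (F1) it is enough to treat the universal family over $\mf{P}_d$; for
(ii), take $L=\OO_C$ to obtain a 1-morphism to $\mf{P}_0$.

\medskip\noindent
\textbf{(i):} The scalars act on $\lambda(L)$ with weight $\chi(L)=1+d$
and on $\lambda(L^\vee)$ with weight $-\chi(L^\vee)=-(1-d)$.  So they
act trivially on the left side.  By Lemma~\ref{lem-comp}, its weight at
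$x_{a,b}$ is
\[
(1-d)\frac{a(a+1)}{2}+(1+d)\frac{a(a-1)}{2}=a(a-d)=-ab.
\]
Now apply Lemma~\ref{lem-weight}.

\medskip\noindent
\textbf{(ii):} The scalars act trivially on $T_\pi$, so
Lemmas~\ref{lem-weight} and~\ref{lem-comp} give
$\lambda(T_\pi)=-2\Delta$.  The rank is locally constant, and on the
dense open locus of smooth curves it is $\chi(\PP^1,\OO(2))=3$.
\end{proof}

\noindent
Let $s_1,\dots,s_r$ be disjoint sections of $\pi$ in its smooth locus,
with $r\geq0$.  Set $S=s_1(M)+\dots+s_r(M)$ and
$\psi=\sum_is_i^*\omega_\pi$.

\begin{cor} \label{cor-sections}
$\lambda(T_\pi(-S))=\psi-2\Delta$ and $\chi(T_\pi(-S))=3-r$.  If
$r\geq1$, then
\[
(r-1)\,\psi=\sum_{(A,B),\ 1\in A}\#B\,(r-\#B)\,\Delta_{(A,B)}.
\]
\end{cor}

\begin{proof}
Let $F$ be a perfect complex that is a line bundle near $S$.  Tensoring
$F$ with $0\to\OO_C(-S)\to\OO_C\to\OO_S\to0$ gives
\[
\lambda(F(-S))=\lambda(F)-\sum_is_i^*F,\qquad \chi(F(-S))=\chi(F)-r.
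\]
Taking $F=T_\pi$ gives the first two claims, by
Proposition~\ref{prop-rel}(ii).  Taking $F=\OO_C$ gives
$\lambda(\OO_C(-S))=0$.  Taking $F=\OO_C(S)$ gives
$\lambda(\OO_C(S))=-\psi$, since $s_i^*\OO_C(S)=s_i^*\omega_\pi^\vee$ by
adjunction.  So the left side of Proposition~\ref{prop-rel}(i) for
$L=\OO_C(S)$ is $(r-1)\psi$.  On the right side, the branch of a node
inducing the partition $(A,B)$ has coefficient $\#A\cdot\#B$, and the
condition $1\in A$ lists each unordered partition once.
\end{proof}

\section{The virtual canonical bundle} \label{sec-vircan}

\noindent
Keep the family $\pi:C\to M$ and the sections $s_1,\dots,s_r$.  Let
$f:C\to X$ be a 1-morphism to a smooth algebraic space of dimension $n$
over $k$.  Set
\[
V=f^*T_X,\qquad L=\det V,\qquad
d=\deg L=\langle-f^*C_1(\Omega_X),\beta\rangle,
\]
where $\beta$ is the class of a fiber.  From now on the classes
$\Delta_{a,b}$ are those defined by this $L$.  The complex $E^\bullet$
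is the dual of $R\pi_*$ of the cone of $df:T_\pi(-S)\to V$, cf.\
\cite[\S7]{dJS}.  Therefore
\begin{equation} \label{eq-E}
\det E^\bullet=\lambda(T_\pi(-S))-\lambda(V),\qquad
\operatorname{rank}E^\bullet=\chi(V)-\chi(T_\pi(-S)).
\end{equation}
Define two classes in $\Pic(M)$ by
\[
q_1=\lambda(L)+\lambda(L^\vee),\qquad q_2=\lambda(L)-\lambda(V).
\]

\begin{lem} \label{lem-integral}
The rank of $E^\bullet$ is $d+n+r-3$, and in $\Pic(M)$,
\[
2d\,(\det E^\bullet-\psi)
=2d\,q_2-(d+1)\,q_1+{\sum}'(ab-4d)\,\Delta_{a,b}.
\]
\end{lem}

\begin{proof}
Since $\chi(V)=d+n$, the rank follows from \eqref{eq-E} and
Corollary~\ref{cor-sections}.  They also give
\[
\det E^\bullet-\psi=q_2-\lambda(L)-2\Delta.
\]
Multiply by $2d$ and substitute Proposition~\ref{prop-rel}(i), in the
form $2d\,\lambda(L)=(d+1)q_1-\sum'ab\,\Delta_{a,b}$.
\end{proof}

\noindent
It remains to write $q_1$ and $q_2$ in terms of Chern classes.  This is
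the only use of the following assumption, which is the one made in
\cite{dJS}.

\begin{hyp} \label{hyp-GRR}
The stacks $C$ and $M$ have cycle class groups in which locally free
sheaves have Chern classes, and $\pi$ satisfies
Grothendieck--Riemann--Roch.
\end{hyp}

\begin{prop}[de Jong--Starr] \label{prop-vc}
The complex $E^\bullet$ has rank $d+n+r-3$.  If
Hypothesis~\ref{hyp-GRR} holds and $d\neq0$, then modulo torsion,
\begin{multline*}
C_1(\det E^\bullet)=\frac{1}{2d}\Bigl[\,2d\,\pi_*f^*C_2(\Omega_X)
-(d+1)\,\pi_*f^*C_1(\Omega_X)^2\\
+{\sum}'(ab-4d)\,\Delta_{a,b}\Bigr]+\psi,
\end{multline*}
where
\[
\psi=
\begin{cases}
0, & r=0,\\[3pt]
-\pi_*(s_1(M)\cdot s_1(M)), & r=1,\\[3pt]
\displaystyle\frac{1}{r-1}\sum_{(A,B),\ 1\in A}
\#B\,(r-\#B)\,\Delta_{(A,B)}, & r\geq2.
\end{cases}
\]
\end{prop}

\begin{proof}
Let $1+\tau_1+\tau_2+\cdots$ be the Todd class of $\pi$.  For a locally
free sheaf $W$ on $C$, Grothendieck--Riemann--Roch says that modulo
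torsion,
\[
C_1(\lambda(W))=\pi_*\Bigl(\tfrac12C_1(W)^2-C_2(W)+C_1(W)\tau_1
+\operatorname{rank}(W)\,\tau_2\Bigr).
\]
The case $W=\OO_C$ shows $\pi_*\tau_2=0$.  Adding the cases $W=L$ and
$W=L^\vee$ gives
\[
C_1(q_1)=\pi_*C_1(L)^2=\pi_*f^*C_1(\Omega_X)^2.
\]
Subtracting the case $W=V$ from the case $W=L$ gives
\[
C_1(q_2)=\pi_*C_2(V)=\pi_*f^*C_2(\Omega_X).
\]
Insert these in Lemma~\ref{lem-integral} and divide by $2d$.  The value
of $\psi$ is its definition for $r=0$, adjunction for $r=1$, and
Corollary~\ref{cor-sections} for $r\geq2$.
\end{proof}

\begin{rmk}
Since $\tau_1=-\frac12C_1(\omega_\pi)$, the same computation turns
Proposition~\ref{prop-rel}(i), for any line bundle of degree $d$ with
first Chern class $D$, into
\[
\pi_*(D\cdot D)+d\,\pi_*(D\cdot C_1(\omega_\pi))
={\sum}'ab\,\Delta_{a,b}
\]
modulo torsion.  This is the basic relation \cite[Lem.~6.2]{dJS}.
\end{rmk}

\end{document}
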